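# Gaussian isoperimetry for Talagrand's convex distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every product probability space, equipped with Talagrand's convex distance, satisfies the two-set Gaussian isoperimetric inequality up to a universal additive constant in the *squared* distance. Consequently, for a convex 1-Lipschitz function of independent $[0,1]$-valued variables, both tails about the mean or the median are at most a universal multiple of the standard normal tail. This is optimal up to that multiple. About the median, it improves Talagrand's 1995 bound by a factor exponential in the deviation. About the mean, it supplies the "missing factor" $1/t$, extending the normal domination of Eaton, Pinelis and Bentkus to Talagrand's class of functions. We also obtain the corresponding sharp upper tail for convex functions of Rademacher variables.

## 1. Introduction

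Let $Z$ be standard normal, with density $\varphi$ and tail $\Psi(t)=\mathbb P(Z\ge t)$. Let $P$ be a product probability measure on $\Omega=\Omega_1\times\dots\times\Omega_n$. All sets and functions that occur are assumed measurable. For nonempty $A,B\subset\Omega$, put
$$V(x,A)=\operatorname{conv}\{(1_{x_i\ne y_i})_{i\le n}:y\in A\},\qquad d_c(x,A)=\min_{v\in V(x,A)}|v|,\qquad d_c(B,A)=\min_{x\in B}d_c(x,A).$$
Here $|\cdot|$ is the Euclidean norm, and $d_c$ is Talagrand's convex distance.

Call $f:\Omega\to\mathbb R$ *T-Lipschitz* if for every $x$ there is $\alpha(x)\in[0,\infty)^n$ with $|\alpha(x)|\le1$ and
$$f(x)-f(y)\le\sum_i\alpha_i(x)1_{x_i\ne y_i}\qquad\text{for all }y.$$
By Cauchy–Schwarz, such a function satisfies
$$\inf_Bf-\sup_Af\le d_c(B,A).\tag{1}$$
A convex 1-Lipschitz function on $\mathbb R^n$ is T-Lipschitz on $[0,1]^n$: take for $\alpha_i(x)$ the absolute values of the coordinates of a subgradient. After scaling, this covers norms of sums with bounded random coefficients and largest eigenvalues of symmetric matrices with bounded independent entries.

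### Previous results

**Normal domination.** Hoeffding's bound $e^{-t^2/2}$ exceeds $\Psi(t)$ by a factor of order $t$. This factor was recovered for sums by Pinelis [14], following Eaton [9], and by Talagrand [18]. Bentkus and Dzindzalieta [4] found the best constant for Rademacher sums.

For martingales with bounded differences the factor was recovered by Bentkus [3] and Pinelis [15], and recently, in the vector-valued case, by Juškevičius and Šileikis [10]. In particular, [15] gives $P(f\ge\mathbb Ef+t)\le5.7\,\Psi(2t)$ when the weights $\alpha$ *do not depend on $x$*. These results do not cover weights depending on $x$, which are what makes convex concentration dimension-free.

**Convex distance.** Talagrand [17, Theorem 4.1.1] proved
$$\int e^{d_c(x,A)^2/4}\,dP(x)\le1/P(A).\tag{2}$$
He sharpened it [17, §4.2] to
$$P\Big(d_c(\cdot,A)\ge\sqrt{2\log(1/P(A))}+t\Big)\le e^{-t^2/2},\qquad t\ge0.\tag{3}$$
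Transportation proofs are due to Marton [13] and Dembo [8].

For T-Lipschitz $f$, the best bound about the mean that I know of is $e^{-t^2/2}$ for each tail (Ledoux [11], Samson [16]; see [7, Chapters 6 and 8] and the survey [12]). On the uniform discrete cube, the upper tail improves to $e^{-t^2}$ [7, Chapter 5].

About the median, (3) gives $\exp(-\frac12(t-\sqrt{2\log2})^2)$ for $t\ge\sqrt{2\log2}$. The shift costs a factor exponential in $t$. Whether such shifts can be removed is a question that goes back to [17]. See the discussion after Corollary 2.2.3 there, and [5], for the Hamming distance.

### New results

The model is the Gaussian isoperimetric inequality of Borell and Sudakov–Tsirelson [6]: for $a,b\ge0$, sets of Gaussian measures $\Psi(a)$ and $\Psi(b)$ are at distance at most $a+b$.

**Theorem 1.** Let $C=10^8$ and $\eta=1/20000$. Suppose $P(A)\ge\Psi(a)$ and $P(B)\ge\Psi(b)$, where $a,b\ge0$ or, more generally, $\min(a,b)\ge-\eta(a+b)$.

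1. For every product measure $P$,
$$d_c(B,A)^2\le(a+b)^2+C.$$
2. If $P$ is uniform on $\{0,1\}^n$ and $b\ge a$, then
$$d_c(B,A)^2\le\tfrac12(a+b)^2+C.$$

Thus the error in the distance is $O(1/(a+b))$. This is the precision needed to determine tail probabilities up to a constant factor.

**Theorem 2.** There is a universal constant $C'$ such that the following hold for all $t\ge0$.

1. If $P(A)\ge\Psi(a)$ and $a\ge0$, then $P(d_c(\cdot,A)\ge a+t)\le C'\Psi(t)$. In particular,
$$P(A)\ge\tfrac12\quad\Longrightarrow\quad P(d_c(\cdot,A)\ge t)\le C'\Psi(t).$$
2. If $f$ is T-Lipschitz and $M_f$ is its mean or any median, then
$$P(f\ge M_f+t)\le C'\Psi(t),\qquad P(f\le M_f-t)\le C'\Psi(t).$$
3. If moreover $P$ is uniform on $\{0,1\}^n$, then $P(f\ge M_f+t)\le C'\Psi(\sqrt2\,t)$.

For example, let $Y=\|\sum_i\xi_iv_i\|$, where the $\xi_i$ are independent random signs and the $v_i$ lie in any Banach space. With $\sigma^2=\sup_{\|x^*\|\le1}\sum_ix^*(v_i)^2$, part 3 gives
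$$\mathbb P(Y\ge M_Y+t)\le C'\,\Psi\big(t/(\sqrt2\,\sigma)\big).$$

Section 6 shows that the three parts of Theorem 2 are optimal for every $t$, apart from the value of $C'$. The constants given by the proof are very large, and I have not tried to optimize them. For the upper tail about the mean, Section 7 proves the explicit bound $4e^{-t^2/2}/t$ by a separate argument. I do not know whether part 3 has an analogue for the lower tail.

### Method

We use Talagrand's induction on coordinates, with two changes.

First, we measure the size of a set by a quantile of a solution of the heat equation, rather than by the logarithm of its probability. Time represents the squared distance still available. Exponential solutions correspond to (3). Replacing exponentials by better test functions is the idea of Eaton and Pinelis, and heat flow is familiar from proofs of Gaussian isoperimetry [1, 2].

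Second, these quantiles do not fit Talagrand's use of Hölder's inequality to recombine sections. We therefore carry a weighted family of sets through the induction, and construct one point of $B$ coordinate by coordinate. This is related to Marton's sequential couplings [13].

## 2. Two solutions of the heat equation

Fix
$$\varepsilon=10^{-3},\qquad K=5/\varepsilon,\qquad T_0=K^2.$$

A *profile* is a smooth positive function $M(w,T)$ on $\mathbb R\times[T_0,\infty)$ that solves $M_T=\frac12M_{ww}$ and has the following properties for each $T$.

- The set $I_T=\{w:M(w,T)\le1\}$ is a half-line $[w_0(T),\infty)$, and $M(+\infty,T)=0$.
- On $I_T$, the *density* $\rho=-M_w$ is positive, and the *rate* $\lambda=-\rho_w/\rho$ satisfies
$$\lambda\ge-\varepsilon,\qquad0\le\lambda_w\le\varepsilon,\qquad\lambda_{ww}-\lambda\lambda_w\le\varepsilon.\tag{4}$$

The profile is *steep* if $\lambda\ge1/4$ on every $I_T$. For $0<p\le1$, define $Q_M(p,T)\in I_T$ by $M(Q_M(p,T),T)=p$. Set $Q_M(0,T)=+\infty$.

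**Lemma 3.** If $p>0$, $w=Q_M(p,T)$ and $0\le s\le T-T_0$, then
$$Q_M(p,T-s)\le w-\tfrac12\lambda(w,T)s+\tfrac18\varepsilon s^2.$$

*Proof.* Implicit differentiation gives $Q_T=\lambda/2$. The heat equation for $\rho$ gives $(\log\rho)_T=\frac12(\lambda^2-\lambda_w)$, so $\lambda_T=\frac12\lambda_{ww}-\lambda\lambda_w$. Hence $Q_{TT}=\frac14(\lambda_{ww}-\lambda\lambda_w)\le\varepsilon/4$. Apply Taylor's formula. ∎

Define
$$M^\flat(w,T)=\Psi\Big(\frac w{\sqrt T}\Big)+\frac K{\sqrt T}\,\varphi\Big(\frac w{\sqrt T}\Big),\qquad M^\sharp(w,T)=\mathbb E\big(e^{-(w+\sqrt TZ)/4}-1\big)_+.$$

**Lemma 4.** Both functions are profiles, and $M^\sharp$ is steep. Writing $R=\sqrt T$, we have:

- **(a)** $M^\flat(aR+2K,T)\le\Psi(a)$ if $a\ge-R/(4K)$.
- **(b)** $M^\sharp(w,T)\le\Psi(w/R)$ if $w\ge T/2$.
- **(c)** If $T\le T_0+2$, both profiles satisfy $\sqrt{2\log(1/p)}\le Q(p,T)/R+4$.

*Proof.* Both functions solve the heat equation and tend to $0$ as $w\to\infty$.

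*The profile $M^\flat$.* Here $\rho=R^{-1}\varphi(w/R)(1+Kw/T)$. So $M^\flat$ increases from its limit $1$ at $-\infty$ until $w=-T/K$, and then decreases to $0$.

Put $w_1=-T/K+K/4$, $\gamma=K^2/(4T)$ and $x=-w_1/R=(1-\gamma)R/K>0$. Then $x^2+3\le1/\gamma$. The classical Mills ratio bound gives
$$\Psi(x)<\frac{x^2+2}{x^2+3}\cdot\frac{\varphi(x)}x\le(1-\gamma)\frac{\varphi(x)}x=\frac KR\varphi(x).$$
This says that $M^\flat(w_1,T)>1$. Hence $I_T$ is a half-line on which $T+Kw\ge K^2/4$. On it,
$$\lambda=\frac wT-\frac K{T+Kw}\ge-\frac5K,\qquad0<\lambda_w=\frac1T+\frac{K^2}{(T+Kw)^2}\le\frac{17}{K^2},\qquad\lambda_{ww}<0.$$
These inequalities imply (4).

*The profile $M^\sharp$.* This function decreases from $\infty$ to $0$. With $x=(w-T/4)/R$ and $h=\varphi/\Psi$,
$$\rho=\tfrac14e^{-w/4+T/32}\Psi(x),\qquad\lambda=\tfrac14+h(x)/R.$$
It is standard that $h'=h(h-x)\in(0,1)$. So $\lambda\ge1/4$ and $0<\lambda_w<1/T$. Also
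$$h''-hh'=h'(h-x)-h\le h'(h-x)\le2.$$
Indeed, for $x\ge0$ we have $h-x\le h(0)<1$. For $x<0$ we have $h(h-x)^2\le2\varphi(x)(1+|x|)^2\le8\varphi(1)<2$. Thus $\lambda_{ww}-\lambda\lambda_w\le2/R^3$, and (4) holds.

*(a)* Put $\ell=2K/R$. For $v\in[a,a+\ell]$ we have $\varphi(v)/\varphi(a+\ell)\ge e^{a(a+\ell-v)}\ge e^{-1/2}>\frac12$. Therefore $\Psi(a)\ge\Psi(a+\ell)+\frac\ell2\varphi(a+\ell)$, which is (a).

*(b)* If $w\ge T/2$, then $x=(w-T/4)/R\ge R/4$, so $\Psi(x)\le4\varphi(x)/R$. This gives $\rho\le\varphi(w/R)/R$. Now integrate.

*(c)* We have $M^\flat\ge\Psi(w/R)$ and $Q_{M^\flat}\ge-T/K$. Since $e^{3/4}-1>1$, we have $M^\sharp\ge\Psi((w+3)/R)$, and Jensen's inequality gives $Q_{M^\sharp}\ge-3$. So for either profile, $u=Q(p,T)/R+2$ is nonnegative, and
$$p\ge\Psi(u)\ge\varphi(u+1)\ge e^{-(u+2)^2/2}.\qquad∎$$

## 3. One coordinate

Let $F,G$ be profiles. Let $S$ be a finite probability space with positive point masses and expectation $\mathbb E$. We work in one of two settings:

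- **(I)** $\kappa=1$, and at least one of $F,G$ is steep.
- **(II)** $\kappa=\frac12$, $G$ is steep, and $S=\{0,1\}$ is uniform.

**Lemma 5.** Let $(\pi_j)$ be finitely many positive weights with sum $1$. Let $p_j,q:S\to[0,1]$ have positive means, and put $p_j^*=\max p_j$. Suppose that $T\ge T_0+2$ and
$$\sum_j\pi_jQ_F(\mathbb Ep_j,T)+Q_G(\mathbb Eq,T)\le T.\tag{5}$$
Then there are $\omega\in S$ and $\theta_j\in[0,1]$ such that, with $T'=T-\kappa^{-1}(\sum_j\pi_j\theta_j)^2$,
$$\sum_j\pi_j\big[(1-\theta_j)Q_F(p_j(\omega),T')+\theta_jQ_F(p_j^*,T')\big]+Q_G(q(\omega),T')\le T'.\tag{6}$$
Here $0\cdot\infty=0$.

The proof occupies the rest of this section. We omit the time argument when it equals $T$. The rates of $F$ and $G$ are denoted by $\lambda(\cdot)$ and $\mu(\cdot)$.

### 3.1. Choice of the $\theta_j$

Put
$$w_j=Q_F(p_j^*),\qquad\lambda_j=\lambda(w_j),\qquad\Delta_j(\omega)=Q_F(p_j(\omega))-w_j\in[0,\infty].$$
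For each $\omega$, let $m=m(\omega)$ be the least nonnegative number with $\pi\{j:\Delta_j>m\}\le\kappa m$. Then $m\le1/\kappa$ and
$$\pi\{j:\Delta_j>m\}\le\kappa m\le\pi\{j:\Delta_j\ge m\}.$$
So we can choose $\theta_j=\theta_j(\omega)\in[0,1]$ with $\sum\pi_j\theta_j=\kappa m$, equal to $1$ if $\Delta_j>m$ and to $0$ if $\Delta_j<m$. Then $T'=T-s$, where $s=\kappa m^2\le2$.

Define the following functions of $\omega$:
$$\delta_j=\min(\Delta_j,m),\qquad D_j=\delta_j-\tfrac12\lambda_js,\qquad D=\sum\pi_jD_j.$$
Since $(1-\theta_j)\Delta_j=\delta_j-\theta_jm$, we have
$$\sum\pi_j(1-\theta_j)\Delta_j=\sum\pi_j\delta_j-s.\tag{7}$$

Define numbers $\tau_j\ge0$ by $F(w_j+\tau_j)=\mathbb EF(w_j+\delta_j)$. As $F(w_j+\delta_j)\ge p_j$, we have $w_j+\tau_j\le Q_F(\mathbb Ep_j)$. Put
$$\tau=\sum\pi_j\tau_j,\qquad U=Q_G(\mathbb Eq),\qquad u=U+\tau,\qquad z(\omega)=u-Q_G(q(\omega)).$$
By (5), $\sum\pi_jw_j+u\le T$.

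Suppose $q(\omega)>0$. By Lemma 3, the monotonicity of $\lambda$, and (7), the left side of (6) is at most
$$T-s+D-z-\tfrac12\mu(u-z)s+\tfrac14\varepsilon s^2.$$
Assume for contradiction that (6) fails for every $\omega$. Then
$$z<D-\tfrac12\mu(u-z)s+\tfrac14\varepsilon s^2\qquad\text{whenever }q(\omega)>0.\tag{8}$$
If $q(\omega)=0$, then $z=-\infty$.

### 3.2. Setting (I)

Here $s=m^2\le1$. Write
$$\mu=\mu(u),\qquad Y=D-\tfrac12\mu m^2+2\varepsilon m^3,\qquad e_c(x)=\int_0^xe^{ct}\,dt.$$
If $z\ge0$, then (8) and (4) give $z\le2m$. Hence $\mu(u-z)\ge\mu-2\varepsilon m$, and (8) gives $z<Y$.

Let $g(x)=(G(u-x)-G(u))/\rho_G(u)$. Then $\mathbb Eg(z)=g(\tau)$, and $g(x)<0$ for $-\infty\le x<0$. For $x\ge0$ with $u-x$ in the half-line of $G$,
$$g(x)=\int_0^x\exp\Big(\int_0^t\mu(u-r)\,dr\Big)dt\le e_\mu(x).\tag{9}$$
Consequently $g(z)<e_\mu(Y_+)$ at every $\omega$. It therefore suffices to prove
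$$\mathbb E\,e_\mu(Y_+)\le g(\tau).\tag{10}$$

For $x\ge0$, put
$$f_j(x)=\frac{F(w_j)-F(w_j+x)}{\rho_F(w_j)}=\int_0^x\exp\Big(-\int_0^t\lambda(w_j+r)\,dr\Big)dt.$$
Then $\mathbb Ef_j(\delta_j)=f_j(\tau_j)$, and (4) gives
$$\int_0^xe^{-\lambda_jt-\varepsilon t^2/2}\,dt\le f_j(x)\le e_{-\lambda_j}(x).\tag{11}$$

**Case A: $G$ is steep.** Since $0\le f_j\le e_\varepsilon$, we can define $h_j\in[0,\delta_j]$ by $e_\varepsilon(h_j)=f_j(\delta_j)$. Put $H=\sum\pi_jh_j\in[0,m]$. We have
$$\mathbb Ee^{\varepsilon h_j}=1+\varepsilon f_j(\tau_j)\le e^{\varepsilon\tau_j}.$$
Hölder's inequality gives $\mathbb Ee^{\varepsilon H}\le e^{\varepsilon\tau}$. By steepness and the formula in (9),
$$\mathbb Ee_\varepsilon(H)\le e_\varepsilon(\tau)\le g(\tau).$$
So (10) follows once we show $e_\mu(Y)\le e_\varepsilon(H)$ at each point where $Y>0$.

By (11), $f_j(x)\ge x-\lambda_jx^2/2-\varepsilon x^3/6$. Also $e_\varepsilon(h_j)\le h_j+\varepsilon\delta_j^2/2+\varepsilon^2m^3/3$. Using $\lambda_j\ge-\varepsilon$, we get
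$$D_j\le e_\varepsilon(h_j)+\tfrac16\varepsilon m^3+\tfrac12\varepsilon(m^2-\delta_j^2)\le h_j+\tfrac12\varepsilon m^2+\varepsilon m^3.$$
Thus $Y\le H-\frac12(\mu-\varepsilon)m^2+3\varepsilon m^3$. For fixed $H$, this bound decreases in $m\in[0,1]$. Since $H\le m$,
$$Y\le k-\tfrac12\mu H^2+3\varepsilon H^3,\qquad\text{where }k=H+\tfrac12\varepsilon H^2\le e_\varepsilon(H).$$

If $Y>0$, this forces $\mu H<2+7\varepsilon$, so $\mu k\le3$. On $[0,3]$, differentiation shows that $\log(1+x)\ge x-x^2/2+x^3/12$. Using also $k^2\le H^2+2\varepsilon H^3$, we obtain
$$\frac{\log(1+\mu k)}\mu\ge k-\tfrac12\mu H^2+\Big(\frac{\mu^2}{12}-\mu\varepsilon\Big)H^3\ge Y.$$
The last step holds because $\mu^2/12-\mu\varepsilon\ge3\varepsilon$ for $\mu\ge\frac14$. Hence $e_\mu(Y)\le k\le e_\varepsilon(H)$, as required.

**Case B: $F$ is steep.** Now put $H=\sum\pi_jf_j(\delta_j)\in[0,m]$. We have $f_j\le e_{-\varepsilon}$, the function $e_{-\varepsilon}$ is concave, and $\mu(\cdot)\ge-\varepsilon$. Hence
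$$\mathbb EH=\sum\pi_jf_j(\tau_j)\le e_{-\varepsilon}(\tau)\le g(\tau).$$
So it suffices to show $e_\mu(Y)\le H$ at each point where $Y>0$.

Let $\psi(x)=e^{-x}-1+x$, and set
$$W_j=e_{-\lambda_j}(\delta_j)-D_j=\int_0^{\delta_j}\psi(\lambda_jt)\,dt+\int_{\delta_j}^m\lambda_jt\,dt.$$
The second integral gives $W_j\ge m(m-\delta_j)/8$.

For $0\le t\le1$, convexity and $\psi(x)\ge x^2/2-x^3/6$ give $\psi(\lambda_jt)\ge4\lambda_j\psi(t/4)\ge\lambda_jt^2/9$. Since $\psi(x)\le x$ for $x\ge0$, it follows that $W_j\ge\lambda_jm^3/27$.

These two bounds give $m(m-D_j)\le22W_j$ and $m^3\le108W_j$. Therefore
$$\varepsilon m(m-D_j)+4\varepsilon m^3\le454\,\varepsilon W_j\le W_j.$$
By (11), $f_j(\delta_j)\ge D_j+W_j-\varepsilon m^3/6$. Averaging over $j$, and using $\lambda_j\ge\frac14$, we find
$$H\ge D+\varepsilon m(m-D)+3\varepsilon m^3,\qquad D\le m-m^2/8.$$

If $\mu\ge0$, then $Y\le H-\mu H^2/2$. So $e_\mu(Y)\le H$, by $\log(1+x)\ge x-x^2/2$.

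If $-\varepsilon\le\mu<0$, then $D\le Y\le m$. For $Y>0$ we get
$$e_\mu(Y)\le Y+\tfrac12\mu Y^2+\tfrac16\mu^2Y^3\le D+\tfrac12\varepsilon(m^2-Y^2)+3\varepsilon m^3\le D+\varepsilon m(m-D)+3\varepsilon m^3\le H.$$
This proves (10), and Lemma 5 in setting (I).

### 3.3. Setting (II)

We first record an estimate for medians. Let $M$ be a profile with rate $\lambda$, and let $w\in I_T$ and $0\le L\le2$. Define $x\in[0,L]$ by $2M(w+x)=M(w)+M(w+L)$. Then
$$x\ge\tfrac12L-\tfrac18\lambda(w)L^2-\tfrac14\varepsilon L^3.\tag{12}$$
To see this, put $\Lambda=\lambda(w)+\varepsilon L\ge-\varepsilon$. The function $\rho(w+t)e^{\Lambda t}$ is nondecreasing on $[0,L]$. So $x$ is at least the median of the density proportional to $e^{-\Lambda t}$ on $[0,L]$. That median is $L/2-\Lambda^{-1}\log\cosh(\Lambda L/2)$, read as $L/2$ when $\Lambda=0$. Now (12) follows from $t^2/2-t^4/12\le\log\cosh t\le t^2/2$.

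Label the two points so that $q(1)\ge q(0)$. In this subsection, write
$$\mu=\mu(U)\ge\tfrac14,\qquad m_\omega=m(\omega)\le2,\qquad y_\omega=z(\omega)-\tau.$$
Then $y_1\ge0$ and
$$G(U-y_0)+G(U-y_1)=2G(U).\tag{13}$$
As before, (8) implies $y_\omega\le2m_\omega$, so $\mu(U-y_\omega)\ge\mu-2\varepsilon m_\omega$. Substituting into (8),
$$y_\omega<D(\omega)-\tau-\tfrac14\mu m_\omega^2+\varepsilon m_\omega^3.\tag{14}$$
This also holds trivially if $q(\omega)=0$.

For each $j$, one of $\delta_j(0),\delta_j(1)$ is zero. Let $L_j$ be their sum. By (12),
$$\tau_j\ge\tfrac12L_j-\tfrac18\lambda_jL_j^2-\tfrac14\varepsilon L_j^3.\tag{15}$$

Put $m=m_1$ and $\delta=\sum\pi_j\delta_j(1)\le m$. Use (15) if $\delta_j(1)>0$, and $\tau_j\ge0$ otherwise. In both cases,
$$D_j(1)-\tau_j\le\tfrac12\delta_j(1)+\tfrac14\varepsilon(m^2+m^3).$$
So (14) gives
$$0\le y_1<\tfrac12\delta-\tfrac14(\mu-11\varepsilon)m^2\le\tfrac12\delta-\tfrac9{40}\mu m^2.\tag{16}$$
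In particular, $m>0$.

By (15) and $\lambda_j\ge-\varepsilon$, we also have
$$D_j(0)+D_j(1)-2\tau_j\le\tfrac14\varepsilon(m_0^2+m^2-L_j^2)+\tfrac12\varepsilon(m_0^3+m^3).$$
Add the two inequalities (14), and use $\sum\pi_jL_j^2\ge\delta^2$. The terms involving $m_0$ have a nonpositive sum, because $\mu\ge13\varepsilon$. Hence
$$y_0+y_1<-\gamma,\qquad\text{where }4\gamma=\mu m^2-\varepsilon(m^2-\delta^2)-6\varepsilon m^3\in[0,\mu m^2].$$

Consider the interval $[U-y_1,\,U+y_1+\gamma]$. By (16), its length $L=2y_1+\gamma$ is at most $\delta-\mu m^2/5$. By (13) and $-y_0>y_1+\gamma$, the median of $\rho_G$ on this interval is at most $U$. The rate at its left endpoint is at most $\mu$, so (12) gives
$$y_1\ge\tfrac12L-\tfrac18\mu L^2-\tfrac14\varepsilon L^3.$$
Thus $4\gamma\le\mu L^2+2\varepsilon m^3$, which implies
$$\mu(m^2-L^2)\le2\varepsilon m(m-\delta)+8\varepsilon m^3.$$
On the other hand,
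$$\mu(m^2-L^2)\ge\mu m(m-L)\ge\mu m(m-\delta)+\tfrac15\mu^2m^3.$$
Since $m>0$, $\mu\ge2\varepsilon$ and $\mu^2/5\ge1/80>8\varepsilon$, these inequalities are incompatible. Lemma 5 is proved. ∎

## 4. Proof of Theorem 1

First assume that $\Omega$ is finite and that all its points have positive mass. Let $\{F,G\}=\{M^\flat,M^\sharp\}$. Take $\kappa=1$ in general. On the uniform cube with $G=M^\sharp$, we may instead take $\kappa=\frac12$.

**Proposition 6.** Let $(\pi_j)$ be finitely many positive weights with sum $1$, and let $A_j,B\subset\Omega$ be nonempty. Suppose that $T\ge T_0$ and
$$\sum_j\pi_jQ_F(P(A_j),T)+Q_G(P(B),T)\le T.$$
Then there are $x\in B$ and $v_j\in V(x,A_j)$ with $|\sum_j\pi_jv_j|^2\le\kappa T+2K^2$.

*Proof.* We use induction on $n$. The case $n=0$ is trivial.

Suppose first that $T\le T_0+2$. By (2) and Jensen's inequality,
$$\mathbb E[d_c(\cdot,A_j)\mid B]\le2\sqrt{\log\frac1{P(A_j)}+\log\frac1{P(B)}}.$$
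By Lemma 4(c), the $\pi$-average of the right side is at most $\sqrt2(\sqrt T+8)$. So some $x\in B$ satisfies $\sum\pi_jd_c(x,A_j)\le\sqrt2(K+9)$. Choose each $v_j$ of minimal norm. The claim follows, since $2(K+9)^2\le\frac52K^2\le\kappa T+2K^2$.

Now let $T>T_0+2$. For $\omega\in\Omega_n$, let $A_j(\omega)$ and $B(\omega)$ be the sections in the first $n-1$ coordinates, with measures $p_j(\omega)$ and $q(\omega)$. Let $\omega_j$ maximize $p_j$. Lemma 5 provides $\omega$, $(\theta_j)$ and $T'\ge T_0$.

Form a new family consisting of the sets $A_j(\omega)$ with weights $\pi_j(1-\theta_j)$ and the sets $A_j(\omega_j)$ with weights $\pi_j\theta_j$. Discard the sets of weight zero. By (6), the remaining sets and $B(\omega)$ are nonempty and satisfy the hypothesis at time $T'$. By induction, there are $x'\in B(\omega)$, $v_j'\in V(x',A_j(\omega))$ and $v_j''\in V(x',A_j(\omega_j))$ with
$$\Big|\sum\pi_j\big((1-\theta_j)v_j'+\theta_jv_j''\big)\Big|^2\le\kappa T'+2K^2.$$
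Put $x=(x',\omega)\in B$ and
$$v_j=\big((1-\theta_j)v_j'+\theta_jv_j'',\ \theta_j1_{\omega_j\ne\omega}\big)\in V(x,A_j).$$
The last coordinate adds at most $(\sum\pi_j\theta_j)^2=\kappa(T-T')$ to the squared norm. ∎

*Proof of Theorem 1.* The hypothesis implies $r=a+b\ge0$. Put $T=R^2=r^2+K^2$, so that $T-rR\ge K^2/2$.

Suppose $a\le b$. Take $F=M^\flat$, $G=M^\sharp$ and $w=aR+2K$. Since $\eta=1/(4K)$, we have $a\ge-R/(4K)$. Lemma 4(a) therefore gives $Q_F(P(A),T)\le w$.

Also $w\le rR/2+2K\le T/2$ and $T-w\ge bR$. So Lemma 4(b) gives $Q_G(P(B),T)\le T-w$. Proposition 6, applied to the single set $A$, yields
$$d_c(B,A)^2\le\kappa T+2K^2\le\kappa r^2+3K^2.$$
If $a>b$, take $F=M^\sharp$, $G=M^\flat$ and $\kappa=1$, and exchange the roles of $a$ and $b$ in the two quantile estimates. As $3K^2<10^8$, both parts of the theorem hold for finite spaces.

For a general product, draw $N$ independent points from each factor. They define a random map $\{1,\dots,N\}^n\to\Omega$, which does not increase convex distances. The uniform measures of the preimages of $A$ and $B$ have means $P(A)$ and $P(B)$, and variances at most $n/N$. Given $\gamma>0$, these measures are therefore at least $\Psi(a+\gamma)$ and $\Psi(b+\gamma)$ for some $N$ and some realization. Apply the finite case and let $\gamma\downarrow0$. ∎

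## 5. Proof of Theorem 2

Since $\Psi(t)\asymp e^{-t^2/2}/(1+t)$ on $[0,\infty)$, for each $L$ there is a constant $C_L$ such that
$$t\ge0,\quad t^2\le b_+^2+L\quad\Longrightarrow\quad\Psi(b)\le C_L\Psi(t).\tag{17}$$
In each case below, we may assume that the event to be bounded has positive probability. Write this probability as $\Psi(b)$, with $b\in[-\infty,\infty)$.

**Sets.** Apply Theorem 1 to $A$ and $B=\{d_c(\cdot,A)\ge a+t\}$. It gives $(a+t)^2\le(a+b_+)^2+C$. Hence $t^2\le b_+^2+C$, and (17) applies.

**Medians.** For the upper tail, take $A=\{f\le M_f\}$ and $B=\{f\ge M_f+t\}$. For the lower tail, take $A=\{f\le M_f-t\}$ and $B=\{f\ge M_f\}$. In both cases, (1) and Theorem 1 give $t^2\le b_+^2+C$. For the upper tail on the cube, they give $2t^2\le b_+^2+2C$. Apply (17).

**Means.** A T-Lipschitz function is bounded. Let $\zeta(s)=\inf\{y:P(f\le y)\ge1-\Psi(s)\}$. Then $\zeta(Z)$ has the law of $f$, and
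$$P(f\le\zeta(s))\ge\Psi(-s),\qquad P(f\ge\zeta(s))\ge\Psi(s).$$

For the upper tail, put $B=\{f\ge\mathbb Ef+t\}$, $A=\{f\le\zeta(s)\}$ and $\beta=\max(b,1)$. If $s\le\eta\beta/2$, then Theorem 1 applies with parameters $(-s,\beta)$. It gives
$$\mathbb Ef+t-\zeta(s)\le\sqrt{(\beta-s)^2+C}\le\beta-s+C/\beta.$$
Since $\zeta$ is nondecreasing, it follows for all real $s$ that
$$\mathbb Ef+t-\zeta(s)\le\beta-s+(s-\eta\beta/2)_++C/\beta.$$
Put $s=Z$, take expectations, and use $\mathbb E(Z-x)_+\le1/(4x)$ for $x>0$. We get $t\le\beta+C_1/\beta$ with $C_1$ universal, so (17) applies.

For the lower tail, use the same argument with $A=\{f\le\mathbb Ef-t\}$ and $B=\{f\ge\zeta(-s)\}$.

For the upper tail on the cube, use part 2 of Theorem 1 when $-\beta\le s\le\eta\beta/2$, and part 1 when $s<-\beta$. For all $s$, this gives
$$\sqrt2\,(\mathbb Ef+t-\zeta(s))\le\beta-s+(s-\eta\beta/2)_++|s|1_{s<-\beta}+2C/\beta.$$
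Averaging gives $\sqrt2\,t\le\beta+C_2/\beta$ with $C_2$ universal, and (17) applies again. ∎

## 6. Sharpness

Give $\{0,1\}^n$ the Bernoulli($p$) product measure, and let $N(x)=\sum x_i$. For $A_k=\{N\le k\}$ and $N(x)>k$,
$$d_c(x,A_k)=\frac{N(x)-k}{\sqrt{N(x)}}.$$
For the lower bound, pair $V(x,A_k)$ with the unit vector $x/\sqrt{N(x)}$. For the upper bound, delete a uniformly random set of $N(x)-k$ ones from $x$.

Take $k=\lfloor np-a\sqrt{np(1-p)}\rfloor$ and let $n\to\infty$. By the central limit theorem, in both cases below $P(A_k)\to\Psi(a)$, and in distribution
$$d_c(\cdot,A_k)\longrightarrow\begin{cases}(Z+a)_+&\text{if }p=n^{-1/2},\\(Z+a)_+/\sqrt2&\text{if }p=1/2.\end{cases}$$
So the main terms in Theorem 1 are attained in the limit, for all $a,b\ge0$.

On $\{0,1\}^n$, the function $d_c(\cdot,A_k)$ is the Euclidean distance to $\operatorname{conv}A_k$, which is convex and 1-Lipschitz. Its medians converge, and so do its means, by the uniform integrability that Theorem 2 provides. Letting $a\to\infty$ afterwards, we conclude that for every $t\ge0$,
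$$\Psi(t)\le\sup P\big(\pm(f-M_f)\ge t\big)\le C'\Psi(t).$$
The supremum runs over all $n$, all product measures on $[0,1]^n$ and all convex 1-Lipschitz $f$. The same examples show that parts 1 and 3 of Theorem 2 are optimal up to $C'$.

The additive constant in Theorem 1 cannot be dropped. On the uniform two-point space, the two singletons have $a=b=0$ and $d_c(B,A)=1$.

Some restriction on negative $a,b$ is also necessary. On the uniform cube, take $A=\{0\}$ and $B=\{N\ge k\}$, with $k\ge1$ fixed. Then $d_c(B,A)^2=k$. However, $\Psi(a)=2^{-n}$ and $2^{-n}\le\Psi(-b)\le n^k2^{-n}$, so $a+b\to0$ as $n\to\infty$.

## 7. A small constant for the upper tail about the mean

Let $f_i$ denote the infimum of $f$ over the $i$-th coordinate. Every T-Lipschitz function satisfies $\sum_i(f-f_i)^2\le1$.

**Proposition 7.** If $f$ is bounded and $\sum_i(f-f_i)^2\le1$, then for all $t>0$,
$$P(f\ge\mathbb Ef+t)\le\frac4t\,e^{-t^2/2}.$$

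*Proof.* Assume $\mathbb Ef=0$, and recall that $\psi(x)=e^{-x}-1+x$. We use two standard facts [7, Theorem 6.6 and the proof of Theorem 6.7]. First, if $v_i$ does not depend on the $i$-th coordinate, then
$$\mathbb E[ve^v]-\mathbb Ee^v\log\mathbb Ee^v\le\mathbb E\Big[e^v\sum_i\psi(v-v_i)\Big].\tag{18}$$
Second, our hypothesis implies $\mathbb Ee^{\ell f}\le e^{\ell^2/2}$ for all $\ell\ge0$. The second fact settles the case $t\le4$.

For $t>4$, write $t=\ell+1/(3\ell)$ with $\ell\ge3$. Put
$$v=\ell\min(f,\ell)-\ell^2/2,\qquad v_i=\ell\min(f_i,\ell)-\ell^2/2.$$
Then $\mathbb Ee^v\le1$ and $0\le v-v_i\le\ell(f-f_i)$. On $\{f\ge t\}$, we have the stronger bound $v-v_i\le(\ell(f-f_i)-\frac13)_+$.

For $x\ge0$, we have $\psi(x)\le x^2/2$ and $\psi(x)\le(x+\frac13)^2/4$. The latter follows from $1-e^{-x}\le x/2+1/6$. Hence (18) gives
$$\mathbb E[ve^v]\le\mathbb E\Big[e^v\Big(\frac{\ell^2}2-\frac{\ell^2}4\,1_{f\ge t}\Big)\Big].$$
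Since $\ell^2/2-v=\ell(\ell-f)_+$ and $x_+\le e^{x-1}$, it follows that
$$\frac\ell4\,e^{\ell^2/2}P(f\ge t)\le\mathbb E\big[(\ell-f)_+e^v\big]\le e^{\ell-1-\ell^2/2}\,\mathbb Ee^{(\ell-1)f}\le e^{-1/2}.$$
Finally, $(t/\ell)\,e^{(t^2-\ell^2)/2}\le\exp(\frac1{27}+\frac13+\frac1{162})<e^{1/2}$. ∎
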